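\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Emu}{\mathbf{E}_\mu}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cy}{\mathcal{Y}}
\newcommand{\hb}{\bar{h}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\eps}{\epsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Var}{\operatorname{Var}}

\title{A Dirichlet Energy Criterion for\\ Information Geometric Nonlinear Filtering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

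\begin{abstract}
Newton showed that a nonlinear filter satisfies an It\^o equation on a Hilbert
information manifold, and that its quadratic variation in the Fisher metric
measures the supply of Shannon information. His results assume that the unknown
posterior density is sufficiently regular. We remove all hypotheses on the
posterior when the signal is any Markov process that is reversible with respect
to the reference measure, the observation function is bounded and measurable,
and the prior is any point of the manifold. The filter is then a continuous
process on the manifold, and the information identity always holds. The It\^o
equation need not hold, and we give necessary and sufficient conditions on the
data for it to do so with a square-integrable drift. For a bounded prior
density, the filter is a semimartingale at positive times if and only if the
observation function has finite Dirichlet energy. The main tool is a pair of
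inequalities of Li--Yau type that are valid for every symmetric Markov
semigroup. Counterexamples show that neither reversibility nor boundedness can
be omitted.
\end{abstract}

\section{Introduction} \label{se:intro}

Consider a Markov signal $(X_t,\,t\ge0)$ in a complete separable metric space
$\bX$, observed through the $\R^d$-valued process
\[
Y_t=\int_0^t h(X_s)\,ds+B_t,
\]
where $B$ is a Brownian motion independent of $X$. Let $(\cy_t)$ be the
augmented filtration of $Y$, let $P_t$ be the distribution of $X_t$, and let
$\Pi_t$ be its $\cy_t$-conditional distribution. We write $p_t$ and $\pi_t$ for
their densities with respect to a reference probability measure $\mu$, and $\ca$
for the forward operator of $X$.

In \cite{newt15}, Newton represented $\Pi$ as a process on the Hilbert manifold
$M$ of \cite{newt12}. The points of $M$ are the measures whose densities and
log-densities belong to $L^2(\mu)$. Its chart is $\phi(P)=\Lambda(p+\log p)$,
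where $\Lambda f=f-\Emu f$. The main result of \cite{newt15}, Proposition 3.1,
asserts that $\Pi$ never leaves $M$ and that, with $a=0$,
\begin{equation}
\phi(\Pi_t)=\phi(\Pi_a)+\int_a^t(u_s-\zeta_s)\,ds+\int_a^t v_s\,d\nu_s .
\label{eq:ito}
\end{equation}
Here $\hb_t=\Emu\pi_th$, $\nu_t=Y_t-\int_0^t\hb_s\,ds$, and
\[
u_t=\Lambda(1+\pi_t^{-1})\ca\pi_t,\quad
\zeta_t=\half\Lambda|h-\hb_t|^2,\quad
v_t=\Lambda(1+\pi_t)(h-\hb_t)^* .
\]
Proposition 3.2 of that paper then identifies the mutual information between
signal and observation with half the mean quadratic variation of $\Pi$ in the
Fisher metric.

Both results are conditional. Four of their six hypotheses, (F3--F6), concern
the unknown density $\pi$. They require in particular that
$\pi_t\in\Dom\ca$, and that
\begin{equation}
\int_0^T\|(1+\pi_t^{-1})\ca\pi_t\|_{L^2(\mu)}\,dt<\infty\quad\text{a.s.}
\label{eq:F4}
\end{equation}
They are verified in \cite{newt15} for one family of infinite-dimensional
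filters, in which the signal is a scalar diffusion, the prior is Gaussian, the
drift has three bounded derivatives and $h$ has two. The later paper
\cite{newt19} constructs Sobolev versions of $M$, and studies the coefficients
of the filtering equation on them. There is also an extensive Sobolev theory for
$\pi$ itself; see, for example, \cite{pard,gegy}. However, estimates on $\pi$
and its derivatives do not control the factor $\pi^{-1}$ in (\ref{eq:F4}), and
the density of a point of $M$ need have no negative moments.

This paper dispenses with (F3--F6) for all $\mu$-reversible signals, all bounded
measurable $h$, and all $P_0\in M$. No dimension, smoothness, ellipticity or
ergodicity condition is imposed. We show that $\Pi$ is always continuous in $M$,
with martingale part $\int v\,d\nu$, and that the information identity always
holds. Whether the remaining part is an ordinary drift is decided by the
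Dirichlet form $\ce$ of the signal: (\ref{eq:ito}) holds at positive times, with
a square-integrable drift, if and only if
\begin{equation}
\ce(h)<\infty\quad\text{and}\quad\int_a^b\ce(hp_t)\,dt<\infty
\ \text{ for all }0<a<b<\infty. \label{eq:crit}
\end{equation}
If $p_0$ is bounded, we obtain necessary and sufficient conditions for exactly
the conclusion of Newton's proposition: $\ce(h)$ must be finite, and
(\ref{eq:F4}) must hold for the \emph{prior} $p$.

To control $\pi^{-1}$ we need bounds on the time derivatives of a positive
solution of the forward equation in terms of the solution itself. Pointwise
bounds of this type originate with Li and Yau \cite{liya}. They are proved under
curvature-dimension conditions \cite{bbg}, and they imply geometric restrictions
such as volume doubling \cite{lydir}. Analyticity requires no geometry, but
bounds the derivatives by upper estimates for the solution, rather than by its
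actual value \cite{davi}. We show that, for every symmetric Markov semigroup,
bounds of Li--Yau type hold up to an error that is exponentially small in $L^2$.
The exponential rate is what allows us to assume no more than
$\log p_0\in L^2$.

Section \ref{se:semi} recalls the manifold and proves the semigroup estimates.
Section \ref{se:filter} states and proves the main theorem. Section
\ref{se:examples} gives examples, including two showing that the theorem is
false without reversibility or without a bound on $h$. Section \ref{se:concl}
discusses what remains open.

\section{Information Geometry and Symmetric Semigroups} \label{se:semi}

Let $\mu$ be a Borel probability measure on $\bX$. We denote the norm and inner
product of $L^2=L^2(\mu)$ by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. The
manifold $M$ consists of the probability measures $P$ having a density $p>0$
with $p,\log p\in L^2$. The map $\phi$ is a bijection from $M$ onto
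$H=\Lambda L^2$, and gives $M$ its topology. If $\cd$ is the Kullback--Leibler
divergence then, for $P,Q\in M$ \cite{newt12},
\begin{equation}
\begin{gathered}
\cd(P|Q)+\cd(Q|P)=\langle p-q,\log p-\log q\rangle,\\
\|p-q\|\le\|\phi(P)-\phi(Q)\|.
\end{gathered} \label{eq:KL}
\end{equation}
In this section $C$ and $c$ are positive universal constants. We write $f_\pm$
for positive and negative parts, and $|F|_q=(\E|F|^q)^{1/q}$ for the norms of a
random variable.

\subsection{Dirichlet Energy}

Let $(S_t)$ be a Markov transition function, strongly continuous on $L^2$, for
which the measures $m_t(dx,dy):=(2t)^{-1}\mu(dx)S_t(x,dy)$ are symmetric. Its
generator $\ca$ is self-adjoint and non-positive. With
$\Delta f(x,y):=f(x)-f(y)$, the quantity
\[
\ce_\delta(f):=\delta^{-1}\langle f,f-S_\delta f\rangle=\int|\Delta f|^2\,dm_\delta
\]
increases, as $\delta\downarrow0$, to the \emph{Dirichlet energy}
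$\ce(f)=\|(-\ca)^{1/2}f\|^2\in[0,\infty]$; see \cite{fot}. Thus $\ce$ is lower
semicontinuous, and pointwise bounds on $\Delta f$ give bounds on $\ce(f)$. The
same definitions apply to functions with values in a Hilbert space. By the
spectral theorem,
\begin{equation}
\int_0^\infty\|\ca S_rf\|^2dr=\half\ce(f),\qquad
\int_0^\infty\|f-S_rf\|^2\,\frac{dr}{r^2}\le2\ce(f), \label{eq:spec1}
\end{equation}
and, if $\ce(f)<\infty$,
\begin{equation}
\ce(f)\ge r^{-1}\|f-S_rf\|^2\to0\quad\text{as }r\downarrow0. \label{eq:spec2}
\end{equation}
If $\kappa$ is Hilbert-space-valued and $|\kappa|\le K$, then
\begin{equation}
\begin{gathered}
S_r|\kappa|^2-|S_r\kappa|^2\le\big|(I-S_r)|\kappa|^2\big|+2K|(I-S_r)\kappa|,\\
\ce_\delta(|\kappa|^2)\le4K^2\ce_\delta(\kappa).
\end{gathered} \label{eq:var}
\end{equation}
For $f>0$ with $f,\log f\in L^2$, let $J_r(f):=\log S_rf-S_r\log f\ge0$.

\begin{lemma} \label{le:jensen}
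\begin{enumerate}
\item[(i)] If such an $f$ has finite energy, then
$\ce(\log f)\le\liminf_{r\downarrow0}r^{-1}\Emu J_r(f)$.
\item[(ii)] On any probability space, let $Z>0$ have mean one, let
$J=-\bE\log Z$, and let $\kappa$ be Hilbert-space-valued with $|\kappa|\le K$.
Then, for any $\eta>0$,
\[
|\bE Z\kappa-\bE\kappa|\le
\min\big\{\eta\Var\kappa+(\eta^{-1}+2K)J,\ 4K\sqrt J\big\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g=f+\eps$. Since $\log y-\log(y+\eps)$ is concave, $J_r(f)\ge J_r(g)$. The
inequalities $\log y\ge1-1/y$ and $(y-z)^2/yz\ge\log^2(y/z)$ give
\[
\Emu J_r(g)\ge\Emu\frac{S_rg-g}{g}-\Emu\frac{(S_rg-g)^2}{gS_rg}
\ge r\ce_r(\log g)-\eps^{-2}\|f-S_rf\|^2 .
\]
Part (i) follows from (\ref{eq:spec2}) on letting $r$, and then $\eps$, tend to
zero.

For (ii), note that $\bE(\sqrt Z-1)^2\le2-2e^{-J/2}\le J$, and that
$Z-1=2(\sqrt Z-1)+(\sqrt Z-1)^2$. Hence
$|\bE(Z-1)(\kappa-\bE\kappa)|\le2\sqrt{J\Var\kappa}+2KJ$. The left-hand side is
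also at most $2K$, and both bounds follow.
\end{proof}

\subsection{Time Derivatives of Positive Solutions}

\begin{proposition} \label{pr:liyau}
For all $0\le f\in L^2$, $t>0$ and $N\ge0$,
\begin{align}
\big\|(t|\ca S_tf|-NS_tf)_+\big\|&\le Ce^{-cN}\|f\|, \label{eq:ly1}\\
\big\|(t^2\ca^2S_tf+NS_tf)_-\big\|&\le Ce^{-cN}\|f-S_tf\|. \label{eq:ly2}
\end{align}
\end{proposition}

\begin{remark}
For a chain whose jump rates are at most one, $I+\ca$ preserves positivity, and
$S_t$ is a Poisson mixture of its powers. This is the classical method of
uniformisation. The proof shows that every symmetric Markov semigroup behaves in
this way, up to a small error, after it has run for some time. The argument is
similar in spirit to Carne's expansion of a reversible chain in Chebyshev
polynomials \cite{carn}, but keeps track of positivity.
\end{remark}

\begin{proof}
Let $U=I+\ca$. We first show that
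\begin{equation}
\|(US_tf)_-\|\le e^{-t}\|(Uf)_-\|\quad\text{if }0\le f\in\Dom\ca.
\label{eq:decay}
\end{equation}
Let $T=S_\delta$, $\theta=e^{-\delta}$, $g=(\theta f-Tf)_+$ and
$g'=(\theta Tf-T^2f)_+$. On the set $\{g>0\}$ we have $f>0$ and $Tf<\theta f$.
For $x,y$ in this set,
$2g(x)g(y)\le g(x)^2f(y)/f(x)+g(y)^2f(x)/f(y)$, and so symmetry gives the Schur
bound
\[
\langle g,Tg\rangle\le\Emu\ind_{\{g>0\}}g^2\,Tf/f\le\theta\|g\|^2 .
\]
The same bound holds for $g'$. Since $g'\le Tg$, and $T$ is positive
semi-definite,
\[
\|g'\|^2\le\langle g',Tg\rangle
\le\langle g',Tg'\rangle^{1/2}\langle g,Tg\rangle^{1/2}\le\theta\|g'\|\|g\|.
\]
Iterating $n$ times with $\delta=t/n$, we obtain
$\|((\theta-T)S_tf)_+\|\le e^{-t}\|g\|$. Dividing by $\delta$ and letting
$n\to\infty$ proves (\ref{eq:decay}).

Now let $0\le f\in L^2$ and $F=\|f-S_1f\|$. For $0<\theta\le1$ and
$\lambda\ge0$,
\[
|(1-\lambda)e^{-\theta\lambda}|\le\theta^{-1},\qquad
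|1-(1-\lambda)e^{-\theta\lambda}|\le2\theta^{-1}(1-e^{-\lambda}).
\]
In particular, $US_1$ is a contraction. For integers $m\ge j\ge1$ we have
$U^mS_j=(US_{j/m})^m$, and so
\begin{equation}
\|U^mS_jf\|\le(m/j)^m\|f\|,\qquad \|U^mS_jf-f\|\le2m(m/j)^mF. \label{eq:bigm}
\end{equation}
The second estimate also bounds $d_m(j):=\|(U^mS_jf)_-\|$. We claim that
\begin{equation}
d_m(j)\le32^m2^{-j}F\quad\text{for integers }j\ge m\ge0. \label{eq:smallm}
\end{equation}
This is clear if $m=0$, and follows from (\ref{eq:bigm}) if $j=m$. For
$j\ge m\ge1$, let $q=U^{m-1}S_{j-1}f$. Applying (\ref{eq:decay}) to $S_1q_+$, we
find
\begin{align*}
d_m(j+1)&\le\|(US_2q_+)_-\|+\|q_-\|\le e^{-1}\|(US_1q_+)_-\|+\|q_-\|\\
&\le e^{-1}d_m(j)+2d_{m-1}(j-1).
\end{align*}
As $e^{-1}+1/8<1/2$, induction gives (\ref{eq:smallm}).

For $N<3000$ the proposition follows from the spectral theorem. Otherwise let
$j=\lfloor N/3000\rfloor$ and $s=j/100$. After multiplying $\ca$ by a constant
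we may assume that $t=j+s$, so that $F\le\|f-S_tf\|\le\|f\|$. With
$q_m=U^mS_jf$,
\[
S_{j+s}f=\sum_{m\ge0}\gamma_m(s)q_m,\qquad\gamma_m(s)=e^{-s}s^m/m! .
\]
By (\ref{eq:bigm}), the series can be differentiated termwise for $s<j/e$. Since
$\gamma_m\le(es/m)^m$, the estimates (\ref{eq:bigm}) and (\ref{eq:smallm}) give
\begin{align*}
\sum_m(1+m)^2\gamma_m\|(q_m)_-\|
&\le\Big((1+j)^2e^{31s}2^{-j}+2\sum_{m>j}(1+m)^3(e/100)^m\Big)F\\
&\le Ce^{-cj}F,\\
\sum_{m>3s}(1+m)\gamma_m\|q_m\|
&\le\sum_{m>3s}(1+m)(e/3)^m\|f\|\le Ce^{-cj}\|f\|.
\end{align*}
Now $\gamma_m'=(m/s-1)\gamma_m$, and so
\[
|\ca S_tf|-2S_tf\le4\sum_m\gamma_m(q_m)_-+\sum_{m>3s}(m/s+1)\gamma_m|q_m|.
\]
As $2t\le N$, this proves (\ref{eq:ly1}). Finally, with $b=1/s+1/(4s^2)$,
\[
\gamma_m''+b\gamma_m=\Big(\frac ms-1-\frac1{2s}\Big)^2\gamma_m\ge0 .
\]
Hence $(\ca^2S_tf+bS_tf)_-\le C\sum_m(1+m)^2\gamma_m(q_m)_-$. As
$t^2b\le3000j\le N$, this proves (\ref{eq:ly2}).
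\end{proof}

\subsection{Estimates Weighted by the Prior}

Let $P_0\in M$, $p_t=S_tp_0$, $w_t=\log p_t$ and
$\Gamma=\|p_0\|^2+\|w_0\|^2\ge1$. A dot denotes a time derivative. Random fields
are assumed to be jointly measurable.

\begin{lemma} \label{le:prior}
\begin{enumerate}
\item[(i)] $w$ is continuous in $L^2$, and $\|w_t\|^2\le\Gamma$.
\item[(ii)] If $g\ge0$ is a random field with $|g(x)|_2\le p_s(x)$, then
\[
\E\|(1+p_{s+r}^{-1})\ca S_rg\|^2\le C\Gamma r^{-2}.
\]
\item[(iii)] For almost every $x$, $w_t(x)$ is locally absolutely continuous in
$t>0$. Moreover $\dot w_t=\ca p_t/p_t$, $\|\dot w_t\|^2\le C\Gamma t^{-2}$,
$\ce(w_t)\le\Emu\dot w_t$ for almost all $t$, and
$\int_0^\infty\Emu\dot w_t\,dt\le\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $w_t$ is continuous in measure, and lies between the
$L^2$-continuous functions $S_tw_0$ and $p_t$. This gives (i).

For (ii), let $t=s+r$, $A_0=\{p_t>1\}$ and $A_n=\{e^{-n}<p_t\le e^{1-n}\}$ for
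$n\ge1$. By (\ref{eq:ly1}) with $N=2n/c$,
\[
r|\ca S_rg|/p_t\le(2n/c)S_rg/p_t+e^nb_n\quad\text{on }A_n,
\]
where $\|b_n\|\le Ce^{-2n}\|g\|$. Minkowski's inequality shows that
$|S_rg(x)|_2\le p_t(x)$, and $\sum n^2\mu(A_n)\le C\Gamma$ by (i). Summing over
$n$, and using $\|\ca S_rg\|\le\|g\|/r$, we obtain (ii).

Since $p$ is smooth as a map from $(0,\infty)$ to $L^2$, it has a version that
is smooth in $t$ for almost every $x$. The derivative of $\log(p_t+\eps)$ is
dominated by $|\ca p_t|/p_t$, to which (ii) applies with $s=0$ and $g=p_0$.
Letting $\eps\downarrow0$ gives the first assertions of (iii). The last two
follow from Lemma \ref{le:jensen}(i), since
$\Emu J_r(p_t)=\Emu(w_{t+r}-w_t)$ and $\Emu w_t\le0$.
\end{proof}

The bound in (ii) is not integrable at $r=0$. The next result removes this
singularity for fields of finite energy. It is a version of the first identity
in (\ref{eq:spec1}) with the weight $p_t^{-2}$.

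\begin{proposition} \label{pr:weight}
Let $\kappa_s(x)\ge0$ be a random field with $|\kappa_s(x)|_2\le1$, and let
$g_s=\kappa_sp_s$. For every $a>0$,
\begin{multline*}
\int_a^{2a}\!\!\int_0^t\E\|(1+p_t^{-1})\ca S_{t-s}g_s\|^2\,ds\,dt\\
\le C\Big(\Gamma+\E\int_{a/2}^{2a}\big(\ce(\kappa_s)+\ce(g_s)\big)\,ds\Big).
\end{multline*}
\end{proposition}

\begin{proof}
Both sides are unchanged by a rescaling of time, and so we take $a=1$. Let $W$
be the bracket on the right-hand side, and write $r=t-s$. Lemma
\ref{le:prior}(ii) deals with $s<1/2$; from now on $1/2\le s\le2$. The
unweighted term and the region $\{w_t>-1\}$ are dealt with by (\ref{eq:spec1}).
For $n\ge0$, let $\eps_n=e^{-n}$ and
\[
B_n(t)=\{-n-2<w_t\le-n-1\},\qquad B_n'(t)=\{-n-3<w_t<-n\}.
\]
It remains to prove that
\begin{equation}
\sum_n\eps_n^{-2}\int_{1/2}^2\!\int_s^2
\E\|\ind_{B_n(t)}\ca S_rg_s\|^2\,dt\,ds\le CW. \label{eq:goal}
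\end{equation}
Let $\tau(y)=\min\{y,(2-y)_+\}$. In the $n$-th term we split $g_s=g_s^n+f_s^n$,
where $g_s^n=\eps_n\kappa_s\tau(p_s/\eps_n)$. Then
\begin{equation}
0\le f_s^n\le\kappa_s\min\{p_s,\,2(p_s-\eps_n)_+\}. \label{eq:far}
\end{equation}
The map $\R\ni w\mapsto(\tau(e^{w+n}))_{n\ge0}\in\ell^2$ is bounded and
Lipschitz, and so
\begin{equation}
\sum_n\eps_n^{-2}\,\E\ce(g_s^n)\le C\big(\E\ce(\kappa_s)+\ce(w_s)\big).
\label{eq:near}
\end{equation}
By (\ref{eq:spec1}) and Lemma \ref{le:prior}(iii), the functions $g_s^n$
contribute at most $CW$ to (\ref{eq:goal}).

For the other part, fix $n$ and $s$, and let
\[
q_t=S_{t-s}f_s^n\ge0,\qquad N=2(n+1)/c,\qquad b_t=(r^2\ddot q_t+Nq_t)_-,
\]
where $c$ is as in (\ref{eq:ly2}). Fix $x$, and let $\eta\in W^{1,2}(\R)$ have
compact support in $(s,\infty)$. Integration by parts gives
\[
\int\dot q^2\eta^2dt=-\int(q\ddot q\eta^2+2q\dot q\eta\dot\eta)\,dt
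\le\int\Big(\frac{Nq^2+qb}{r^2}\eta^2+\half\dot q^2\eta^2+2q^2\dot\eta^2\Big)dt.
\]
We choose
\[
\eta_t=\chi_n(w_t(x))\,\min\{1,(3-t)_+\}\,\min\{1,(r/\delta-1)_+\},
\]
where $\chi_n$ equals one on $[-n-2,-n-1]$, vanishes outside $(-n-3,-n)$, and is
linear in between. Almost everywhere on $(s,3)$ we have
$|\dot\eta|\le C(|\dot w|+1/r)\ind_{B_n'}$, uniformly in $\delta$. Letting
$\delta\downarrow0$, we obtain
\begin{equation}
\int_s^2\ind_{B_n}\dot q^2\,dt\le
C\int_s^3\Big(\frac{b^2}{r^2}+\ind_{B_n'}\dot w^2q^2
+\ind_{B_n'}\frac{(n+1)q^2}{r^2}\Big)dt. \label{eq:cacc}
\end{equation}
We multiply by $\eps_n^{-2}$, take expectations, integrate over $x$ and $s$, and
sum over $n$. There are three terms to estimate.

By (\ref{eq:ly2}) and (\ref{eq:spec1}),
\[
\int_s^3\|b_t\|^2r^{-2}dt\le Ce^{-4n}\ce(f_s^n)
\le Ce^{-4n}\big(\ce(g_s)+\ce(g_s^n)\big),
\]
and so (\ref{eq:near}) shows that the first term contributes at most $CW$.

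By (\ref{eq:far}), $|q_t|_2\le p_t\le\eps_n$ on $B_n'(t)$. No point belongs to
more than three of these sets, and so the second term contributes at most
$C\int_{1/2}^3\|\dot w_t\|^2dt\le C\Gamma$.

The same bound on $q$ shows that the part of the third term with $r\ge1/(n+1)$
contributes at most
\[
C\int_{1/2}^3\sum_n(n+1)^2\mu(B_n'(t))\,dt\le C\Gamma .
\]
For $r<1/(n+1)$, let $y_t^n=(1-p_t/\eps_n)_+$. On $B_n'(t)$, (\ref{eq:far})
gives
\[
\eps_n^{-1}|q_t|_2\le2S_r(p_s/\eps_n-1)_+
=2(S_ry_s^n-y_s^n)+2(y_s^n-y_t^n).
\]
By (\ref{eq:spec1}) and the Cauchy--Schwarz inequality, the remaining
contribution is therefore at most
\begin{equation}
C\sum_n(n+1)\int_{1/2}^2\ce(y_s^n)\,ds+C\sum_n\int_{1/2}^3\|\dot y_t^n\|^2dt.
\label{eq:last}
\end{equation}
Since $\Delta(f_+)\Delta f\ge(\Delta(f_+))^2$ for any $f$, and $\ca1=0$,
\[
-\frac d{dt}\|y_t^n\|^2=-2\langle y_t^n,\ca(1-p_t/\eps_n)\rangle\ge2\ce(y_t^n).
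\]
The first sum in (\ref{eq:last}) is thus at most
$\sum_n(n+1)\mu(w_0<-n)\le C\Gamma$. Finally,
$\sum_n(\dot y^n)^2=\dot w^2\sum_n(p/\eps_n)^2\ind_{\{p<\eps_n\}}\le2\dot w^2$,
and so the second sum is also at most $C\Gamma$.
\end{proof}

\section{The $M$-Valued Filter for a Reversible Signal} \label{se:filter}

We return to the filtering problem of section \ref{se:intro}, with the following
hypotheses.
\begin{enumerate}
\item[(R1)] $X$ is a time-homogeneous Markov process, given by a Borel family of
laws on right-continuous paths with left limits, one for each starting point.
Its transition function $(S_t)$ is symmetric with respect to $\mu$.
\item[(R2)] $h:\bX\to\R^d$ is Borel measurable, and $|h|\le K<\infty$.
\item[(R3)] $P_0\in M$.
\end{enumerate}
Right continuity makes $(S_t)$ strongly continuous on $L^2$. So section
\ref{se:semi} applies, and $P_t$ has density $p_t=S_tp_0$.

As $\Pi$ need not be a semimartingale, we define quadratic variation by
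regularisation, following \cite{ruva}. A continuous Hilbert-space-valued process
$\Xi$ has \emph{zero quadratic variation} if
$r^{-1}\int_0^T\|\Xi_{t+r}-\Xi_t\|^2dt\to0$ in probability as $r\downarrow0$,
for every $T$. The symmetrised divergence has the squared Fisher norm as its
second-order term, and we set
\begin{equation}
[\Pi]_T:=\lim_{r\downarrow0}\frac1r\int_0^T
\big(\cd(\Pi_{t+r}|\Pi_t)+\cd(\Pi_t|\Pi_{t+r})\big)\,dt, \label{eq:qvdef}
\end{equation}
when the limit exists in probability. This definition involves no chart. A
\emph{semimartingale} is the sum of a continuous local martingale and a
continuous adapted process of finite variation in norm. It has
\emph{square-integrable drift} on $[a,b]$ if the latter process is almost surely
in $W^{1,2}(a,b)$. When we say that (\ref{eq:ito}) holds, we include the
assertions that $\pi_t\in\Dom\ca$ and $(1+\pi_t^{-1})\ca\pi_t\in L^2$ for almost
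all $t$, and that the integrals exist.

\begin{theorem} \label{th:main}
Suppose that (R1--R3) hold.
\begin{enumerate}
\item[(i)] Almost surely, $\Pi$ is a continuous curve in $M$ on $[0,\infty)$.
The process $\phi(\Pi_t)-\int_0^tv_s\,d\nu_s$ has zero quadratic variation.
\item[(ii)] $[\Pi]_t=\int_0^t\Emu\pi_s|h-\hb_s|^2ds$. For $t\le s$, the
$\cy_t$-conditional mutual information between $X$ and the increments $Y_t^s$ of
$Y$ on $[t,s]$ is
\[
I(X;Y_t^s\,|\,Y_0^t)=\half\E\big([\Pi]_s-[\Pi]_t\,\big|\,\cy_t\big).
\]
\item[(iii)] If $\phi(\Pi)$ is a semimartingale on some interval of positive
length, then $\ce(h)<\infty$.
\item[(iv)] $\phi(\Pi)$ is a semimartingale with square-integrable drift on
every $[a,b]\subset(0,\infty)$ if and only if (\ref{eq:crit}) holds. In that
case (\ref{eq:ito}) holds for every $a>0$.
\item[(v)] Suppose that (\ref{eq:crit}) also holds for $a=0$. Then
(\ref{eq:ito}) holds with $a=0$ if and only if
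\begin{equation}
\int_0^1\|(1+p_t^{-1})\ca p_t\|\,dt<\infty. \label{eq:priorcond}
\end{equation}
\end{enumerate}
\end{theorem}

If $p_0\le L$ for a constant $L$, then $\ce(hp_t)\le2L^2\ce(h)+2K^2\ce(p_t)$,
and $\int_0^\infty\ce(p_t)dt\le\half\|p_0\|^2$. The theorem then takes a simpler
form.

\begin{corollary} \label{co:bounded}
Suppose that (R1--R3) hold and that $p_0$ is bounded. The following are
equivalent: (a) $\ce(h)<\infty$; (b) $\phi(\Pi)$ is a semimartingale on some
interval of positive length; (c) (\ref{eq:ito}) holds for every $a>0$. Equation
(\ref{eq:ito}) holds with $a=0$ if and only if both (a) and
(\ref{eq:priorcond}) hold.
\end{corollary}

\begin{remark}
\begin{enumerate}
\item[(i)] Condition (\ref{eq:priorcond}) is the case $h=0$ of (\ref{eq:F4}). By
Lemma \ref{le:prior} its integrand is always $O(1/t)$, and so it only restricts
the behaviour of the prior at time zero. It holds if $p_0\in\Dom\ca$ and
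$\ca p_0/p_0$ is bounded, in particular if $P_0=\mu$.
\item[(ii)] Mild solutions of stochastic evolution equations are known to be
Dirichlet processes for weaker notions of quadratic variation \cite{faru}. Part
(i) concerns the norm of $H$, and includes the logarithm of the solution.
\end{enumerate}
\end{remark}

The proof occupies the rest of this section.

\subsection{The Un-normalised Filter}

On bounded time intervals the law of $Y$ is equivalent to Wiener measure. Apart
from the formula for the mutual information, the assertions of the theorem are
unaffected by such a change of measure. We therefore take $Y$ to be a Brownian
motion, and let $\E$ and $|\cdot|_q$ refer to Wiener measure. Times lie in a
fixed bounded interval, and constants may now depend on this interval and on
$K$, $d$ and $\Gamma$.

The Zakai equation
\begin{equation}
\rho_t=p_t+\int_0^tS_{t-s}(\rho_sh^*)\,dY_s \label{eq:zakai}
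\end{equation}
has a unique adapted solution with continuous paths in $L^2$. It is also a weak
solution, and $\E\int_0^T\ce(\rho_t)dt<\infty$; see \cite{pard,daza}. Iterating
(\ref{eq:zakai}) gives its expansion in multiple Wiener integrals \cite{ocon}.
Comparing this with the expansion of an exponential martingale, we obtain
\begin{equation}
\rho_{t+r}(x)=\bE_x\Big[\rho_t(X_r)\exp\Big(\int_t^{t+r}h(X_{t+r-s})^*dY_s
-\half\int_0^r|h(X_s)|^2ds\Big)\Big], \label{eq:fk}
\end{equation}
where $\bE_x$ averages over an independent signal started at $x$. For $t=0$,
reversibility turns (\ref{eq:fk}) into the Kallianpur--Striebel formula
\cite{kast}. Thus
\[
\pi_t=\rho_t/z_t,\quad\text{where }z_t=\Emu\rho_t\text{ and }dz_t=z_t\hb_t^*dY_t .
\]

Given $\cy_t$, the ratio $R=\rho_{t+r}(x)/S_r\rho_t(x)$ is an average of
exponential martingales whose integrands are bounded by $K$. Write
$R=1+\sum_{n\ge1}I_n$, where $I_n$ is an $n$-fold integral over $[t,t+r]$. By
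Jensen's inequality and the moment bounds for multiple integrals, for $q\ge2$
and uniformly in $x$,
\begin{equation}
\E(\log R\,|\,\cy_t)\ge-\half K^2r,\quad |R^{\pm1}|_q\le C_q,\quad
|I_n|_q\le\frac{(qK^2r)^{n/2}}{\sqrt{n!}}. \label{eq:mom}
\end{equation}
The first of these integrals is
\[
I_1=\int_t^{t+r}k_{t+r-s,r}^*\,dY_s,\qquad
k_{\sigma,r}(x):=\frac{\bE_xh(X_\sigma)\rho_t(X_r)}{\bE_x\rho_t(X_r)}.
\]
Lemma \ref{le:jensen}(ii), with $J=J_r(\rho_t)(x)$, compares $k_{\sigma,r}$ with
$S_\sigma h$.

Let $\ell_t=\rho_t/p_t$. By (\ref{eq:mom}),
$|\ell_t(x)^{\pm1}-1|_q\le C_q\sqrt t$. The same is true of $z_t$ and of
$S_r\rho_t/p_{t+r}$, since these are averages of $\ell_t$ with deterministic
weights.

We shall pass between moments by rescaling $h$. Suppose that $F[h]$ is a
deterministic linear functional of $\rho$. Its component in the $n$-th Wiener
chaos is homogeneous of degree $n$ in $h$. Nelson's theorem \cite{nels} states
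that multiplication of the $n$-th chaos by $\theta^n$ is a contraction from
$L^q$ to $L^{q'}$ if $1<q\le q'$ and $\theta^2\le(q-1)/(q'-1)$. Hence
\begin{equation}
|F[h]|_4\le|F[\sqrt3h]|_2,\qquad |F[h]|_2\le|F[\sqrt3h]|_{4/3}. \label{eq:nelson}
\end{equation}
All our hypotheses are preserved when $h$ is replaced by $\sqrt3h$.

\begin{lemma} \label{le:energy}
The process $\log\rho$ has continuous paths in $L^2$. For any $T$ and $r\le1$,
\[
\E\int_0^T\Emu J_r(\rho_t)\,dt\le Cr,\qquad
\E\int_0^T\big(\ce(\log\rho_t)+\ce(\ell_t)\big)dt<\infty .
\]
\end{lemma}

\begin{proof}
Jensen's inequality in (\ref{eq:fk}) gives
\[
S_tw_0+\int_0^t(S_{t-s}h)^*dY_s-\half K^2t\le\log\rho_t\le\rho_t .
\]
The outer processes are continuous in $L^2$. The inequalities therefore hold for
all $t$ simultaneously, and continuity follows as in Lemma \ref{le:prior}(i).

The function $y(t)=\E\Emu\log\rho_t$ is bounded on bounded intervals, and
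(\ref{eq:mom}) shows that $\E\Emu J_r(\rho_t)\le y(t+r)-y(t)+K^2r/2$.
Integration gives the first estimate. Lemma \ref{le:jensen}(i) and Fatou's lemma
give the estimate on $\ce(\log\rho)$. Finally,
$|\Delta\ell|\le(\ell(x)+\ell(y))|\Delta\log\ell|$, and so (\ref{eq:nelson}) and
H\"older's inequality give
\[
|\Delta\ell_t[h]|_2\le|\Delta\ell_t[\sqrt3h]|_{4/3}
\le C|\Delta\log\rho_t[\sqrt3h]|_2+C|\Delta w_t|.
\]
The estimate on $\ce(\ell)$ now follows from Lemma \ref{le:prior}(iii).
\end{proof}

\begin{lemma} \label{le:predict}
Let $\Theta_a(r)=\E\int_a^T\|\log S_r\rho_t-\log\rho_t\|^2dt$. Then
$\Theta_0(r)=o(r)$, and $\int_0^1\Theta_a(r)r^{-2}dr<\infty$ for every $a>0$.
\end{lemma}

\begin{proof}
With $\hat\ell=S_r(p_t\ell_t)/S_rp_t$,
\[
|\log S_r\rho_t-\log\rho_t|\le|w_{t+r}-w_t|
+|\hat\ell-\ell_t|(\hat\ell^{-1}+\ell_t^{-1}).
\]
By (\ref{eq:nelson}), the $|\cdot|_2$ norm of the last term is at most
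$C|(\hat\ell-\ell_t)[\sqrt3h]|_2$. Regard $\kappa_t=\ell_t[\sqrt3h]$ as a
bounded function from $\bX$ to the Hilbert space of square-integrable random
variables. We apply Lemma \ref{le:jensen}(ii) under the measure $S_r(x,\cdot)$,
with $Z=p_t/p_{t+r}(x)$, so that $J=(w_{t+r}-w_t)+(I-S_r)w_t$. Together with
(\ref{eq:var}), this gives
\[
\Theta_a(r)\le C\int_a^T\|w_{t+r}-w_t\|^2dt
+C\sum_f\int_a^T\|(I-S_r)f_t\|^2dt,
\]
where $f$ runs through $w$, $\kappa$ and $|\kappa|_2^2$. In each case
$\int_0^T\ce(f_t)dt<\infty$, by Lemmas \ref{le:prior} and \ref{le:energy}. So
the sum has both of the required properties, by (\ref{eq:spec1}) and
(\ref{eq:spec2}). The first integral is $O(r^2)$ if $a>0$. If $a=0$ it equals
$r\int_0^{T/r}\|w_{r(s+1)}-w_{rs}\|^2ds$. This is $o(r)$, since the integrand
tends to zero and is dominated by $C\min\{1,s^{-2}\}$.
\end{proof}

\subsection{Quadratic Variation}

\begin{proof}[Proof of Theorem \ref{th:main}(i) and (ii)]
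Continuity in $M$ follows from that of $\rho$, $\log\rho$ and $z$. Say that a
continuous process $\xi$ has the (continuous, adapted) \emph{coefficient}
$\beta$ if
\[
\frac1r\int_0^T\|\xi_{t+r}-\xi_t-\beta_t^*(Y_{t+r}-Y_t)\|^2dt\to0
\quad\text{in probability}.
\]
This is equivalent to $\xi-\int\beta^*dY$ having zero quadratic variation.

The process $\rho$ has coefficient $\rho h$. Indeed, the increment of
$\rho-\int\rho h^*dY$ is
\[
(S_r-I)\rho_t+\int_t^{t+r}(S_{t+r-s}-I)(\rho_sh^*)\,dY_s ,
\]
and the mean square of each term, integrated over $t$, is $o(r)$, by
(\ref{eq:spec2}) and strong continuity respectively.

The process $\log\rho$ has coefficient $h$. Indeed, the increment of
$\log\rho-h^*Y$ is
\[
(\log S_r\rho_t-\log\rho_t)+(\log R-I_1)+\int_t^{t+r}(k_{t+r-s,r}-h)^*dY_s .
\]
Lemma \ref{le:predict} deals with the first term, and the second has mean square
$O(r^2)$ by (\ref{eq:mom}). By Lemma \ref{le:jensen}(ii), the third has mean
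square at most $Cr(\|h-S_rh\|^2+\E\Emu J_r(\rho_t))$, whose integral is $o(r)$
by Lemma \ref{le:energy}.

The It\^o processes $1/z$ and $\log z$ have coefficients $-\hb/z$ and $\hb$.
Since
$\pi_{t+r}-\pi_t=(\rho_{t+r}-\rho_t)/z_{t+r}+\rho_t(1/z_{t+r}-1/z_t)$, it
follows that $\pi$ has coefficient $\pi(h-\hb)$, while $\log\pi$ has coefficient
$h-\hb$. Adding these proves (i). Taking the inner product of the two
increments, and using (\ref{eq:KL}), proves the formula for $[\Pi]$. Under the
original measure,
\[
I(X;Y_t^s\,|\,Y_0^t)=\half\E\Big(\int_t^s|h(X_r)-\hb_r|^2dr\,\Big|\,\cy_t\Big).
\]
This is the conditional form of Duncan's theorem \cite{dunc}. It is derived in
the proof of Proposition 3.2 of \cite{newt15}, using only the square
integrability of $h(X)$. Conditioning the integrand on $\cy_r$ completes the
proof of (ii).
\end{proof}

\subsection{Sufficiency of the Energy Condition}

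We use the following chain rule. Let $\xi_t=\xi_a+A_t+\int_a^t\beta_s^*dY_s$ be
an $L^2$-valued semimartingale, with $A$ of finite variation. Suppose that
$F\in C^2(\R)$, and that $F'$ and $F''(\xi)|\beta|^2$ are bounded. Then, in
$L^2$,
\begin{equation}
dF(\xi)=F'(\xi)\,dA+F'(\xi)\beta^*dY+\half F''(\xi)|\beta|^2dt. \label{eq:chain}
\end{equation}
To see this, write $A$ as an integral with respect to its variation, apply
It\^o's rule for almost every $x$, and use the ordinary and stochastic Fubini
theorems. This is the lifting argument in the proof of Proposition 3.1 of
\cite{newt15}.

\begin{proof}[Proof of sufficiency in Theorem \ref{th:main}(iv), and of (v)]
For $f\ge0$, let $f^\wedge(x,y)=\min\{f(x),f(y)\}$. Then
\begin{equation}
|\Delta(hf)-f^\wedge\Delta h|\le K|\Delta f|. \label{eq:leib}
\end{equation}
Let $h'$ be the positive or negative part of a component of $h$. We apply
(\ref{eq:leib}) to $h'\ell_s$, $h'\rho_s$ and $hp_s$. Since
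$|\ell_s^\wedge|_2\le C$ and $|\rho_s^\wedge|_2\le Cp_s^\wedge$,
\begin{align*}
\E\ce(h'\ell_s)&\le C\big(\E\ce(\ell_s)+\ce(h)\big),\\
\E\ce(h'\rho_s)&\le C\big(\E\ce(\rho_s)+\ce(p_s)+\ce(hp_s)\big).
\end{align*}
Under (\ref{eq:crit}), Proposition \ref{pr:weight} with $\kappa=h'\ell/C$
therefore shows that
\[
G_t:=\int_0^t\ca S_{t-s}(\rho_sh^*)\,dY_s
\]
exists for almost all $t$. As $\ca$ is closed, $\rho_t\in\Dom\ca$ and
$\ca\rho_t=\ca p_t+G_t$. By H\"older's inequality and (\ref{eq:nelson}),
\[
|G_t(x)/\rho_t(x)|_2\le C|G_t(x)|_4/p_t(x)\le C|G_t(x)[\sqrt3h]|_2/p_t(x).
\]
The It\^o isometry and Proposition \ref{pr:weight}, applied for both $h$ and
$\sqrt3h$, now give
\begin{equation}
\E\int_a^{2a}\|(1+\rho_t^{-1})G_t\|^2dt
\le C\Big(1+\ce(h)+\int_{a/2}^{2a}\ce(hp_s)\,ds\Big), \label{eq:Gbound}
\end{equation}
uniformly in $0<a\le T$. Let $D_t=(1+\pi_t^{-1})\ca\pi_t-(1+p_t^{-1})\ca p_t$.
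Then
\begin{equation}
D_t=(z_t^{-1}-1)\ca p_t+(\ell_t^{-1}-1)\dot w_t+(z_t^{-1}+\rho_t^{-1})G_t,
\label{eq:D}
\end{equation}
and the first two terms have mean square norm at most $C/t$. It follows that
$\|(1+\pi_t^{-1})\ca\pi_t\|$ is almost surely square integrable on every
$[a,b]\subset(0,\infty)$.

On such an interval, the weak form of (\ref{eq:zakai}) becomes
$d\rho=\ca\rho\,dt+\rho h^*dY$. Apply (\ref{eq:chain}) with
$F(y)=\log(y+\eps)$ for $y\ge0$, and let $\eps\downarrow0$. Dominated
convergence gives $d\log\rho=(\ca\rho/\rho-\half|h|^2)dt+h^*dY$. After
normalisation,
\begin{align*}
d\pi&=\ca\pi\,dt+\pi(h-\hb)^*d\nu,\\
d\log\pi&=(\ca\pi/\pi-\half|h-\hb|^2)\,dt+(h-\hb)^*d\nu .
\end{align*}
Adding and centring gives (\ref{eq:ito}), with a square-integrable drift.

Under the hypothesis of (v), the right-hand side of (\ref{eq:Gbound}) remains
bounded as $a\downarrow0$. So $\E\int_a^{2a}\|(1+\rho_t^{-1})G_t\|dt=O(\sqrt a)$.
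Summing over $a=2^{-n}$ and using (\ref{eq:D}), we find that
$\int_0^1\|D_t\|dt<\infty$ almost surely. Now $\phi(\Pi)$ and $v$ are continuous
and $\zeta$ is bounded, and so (\ref{eq:ito}) extends to $a=0$ precisely when
$\int_0^1\|u_t\|dt<\infty$. This is equivalent to the integrability of
$\|\Lambda(1+p_t^{-1})\ca p_t\|$. The mean removed by $\Lambda$ is
$\Emu\dot w_t$, which is non-negative and integrable by Lemma
\ref{le:prior}(iii). This proves (v).
\end{proof}

\subsection{Necessity of the Energy Condition}

The semimartingale property provides no moments, and so we need two classical
facts that convert almost sure statements into estimates. The first is a Hilbert
space form of a theorem of Marcinkiewicz (see Chapter VIII of \cite{stei}).

\begin{lemma} \label{le:classical}
\begin{enumerate}
\item[(i)] Let $\xi:\R\to L^2$ be continuous, of finite variation, and constant
on each side of a bounded interval. Then, for almost all $t$,
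\[
\int_0^\infty\|\xi_{t+r}+\xi_{t-r}-2\xi_t\|^2r^{-3}dr<\infty .
\]
\item[(ii)] Let $Q$ be the integral of the square of a measurable centred
Gaussian field with respect to a $\sigma$-finite measure. Then
$\E e^{-Q}\le(1+2\E Q)^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The closed sets $E_n=\{t:\|\xi_s-\xi_t\|\le n|s-t|\text{ for all }s\}$ have
bounded complements. They cover almost all of $\R$, because the variation of
$\xi$ is differentiable almost everywhere. Let $g$ agree with $\xi$ on $E_n$ and
be affine on its gaps. Then $g$ is Lipschitz and $\dot g$ is square integrable.
By Plancherel's theorem, the integral in (i), with $g$ in place of $\xi$, is an
integrable function of $t$. Furthermore
$\|\xi_s-g_s\|\le2n\operatorname{dist}(s,E_n)$, and
\[
\int_{E_n}\int_\R\frac{\operatorname{dist}(s,E_n)^2}{|s-t|^3}\,ds\,dt
\le\operatorname{Leb}(\R\setminus E_n)<\infty .
\]
This proves (i). If $\E Q<\infty$, then $\E e^{-Q}=\prod(1+2\lambda_i)^{-1/2}$,
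where the eigenvalues $\lambda_i$ of the covariance operator sum to $\E Q$. This
gives (ii), the general case following by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(iii)]
Suppose that $\phi(\Pi)$ is a semimartingale on $[a,b]$; we may take $a>0$. By
(\ref{eq:mom}) and Jensen's inequality, $\Emu\log\rho_t+K^2t/2$ is a continuous
submartingale. So the uncentred process $\pi+\log\pi$ is also a semimartingale.
Part (i) identifies its martingale part:
\begin{equation}
d(\pi+\log\pi)=dA+(1+\pi)(h-\hb)^*dY, \label{eq:uncentred}
\end{equation}
where $A$ has finite variation in $L^2$. Let $\psi$ be the inverse of
$y\mapsto y+\log y$. The function $F=\log\psi$ has $F'=1/(1+\psi)$ and
$F''=-\psi/(1+\psi)^3$, and so (\ref{eq:chain}) applies to it. It shows that
\[
\xi_t:=\log\rho_t-h^*Y_t
\]
has finite variation in $L^2$ on $[a,b]$.

Now $J_r(\rho_t)=(\log S_r\rho_t-\log\rho_t)+(I-S_r)\log\rho_t$. By Lemmas
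\ref{le:energy}, \ref{le:predict} and \ref{le:classical}(i), (\ref{eq:spec1})
and Fubini's theorem, there are a deterministic $t\in(a,b)$ and an $r_0>0$ such
that, almost surely,
\begin{equation}
\int_0^{r_0}\|\xi_{t+r}+\xi_{t-r}-2\xi_t\|^2\frac{dr}{r^3}<\infty,\qquad
\int_0^{r_0}\|J_r(\rho_t)\|^2\frac{dr}{r^2}<\infty. \label{eq:goodt}
\end{equation}
Let a prime denote the result of changing the sign of the increments of $Y$
after time $t$. This preserves Wiener measure and does not alter $\xi$ up to
time $t$. Hence $\int_0^{r_0}\|\xi_{t+r}-\xi_{t+r}'\|^2r^{-3}dr<\infty$ almost
surely. The reflection replaces $I_n$ by $(-1)^nI_n$. So, in every norm
$|\cdot|_q$ and uniformly in $x$,
\[
R-R'=2I_1+O(r^{3/2}),\qquad R+R'-2=O(r).
\]
Since $|\log y-(y-1)+\half(y-1)^2|\le|y-1|^3(1+1/y)$, we obtain
\begin{align*}
\xi_{t+r}-\xi_{t+r}'&=\log(R/R')-2h^*(Y_{t+r}-Y_t)\\
&=2\int_t^{t+r}(k_{t+r-s,r}-h)^*dY_s+O(r^{3/2}).
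\end{align*}
The remainder is almost surely square integrable against $r^{-3}dr\,d\mu$, and
therefore so is the stochastic integral. Given $\cy_t$, the latter is a centred
Gaussian field in $(r,x)$. Lemma \ref{le:classical}(ii) shows that, almost
surely,
\begin{equation}
\int_0^{r_0}\int_0^r\|k_{\sigma,r}-h\|^2\,d\sigma\,\frac{dr}{r^3}<\infty.
\label{eq:kfinite}
\end{equation}

Fix an outcome for which (\ref{eq:goodt}) and (\ref{eq:kfinite}) hold, and let
\[
N_\delta(f)=\int_\delta^\infty\int_0^r\|f-S_\sigma f\|^2\,d\sigma\,\frac{dr}{r^3}.
\]
The spectral multipliers of $N_\delta$ and $\ce_\delta$ are both comparable with
$\min\{\lambda,1/\delta\}$, and so these two finite forms are comparable,
uniformly in $\delta$. By Lemma \ref{le:jensen}(ii),
\[
|h-S_\sigma h|\le|k_{\sigma,r}-h|+\eta\big(S_\sigma|h|^2-|S_\sigma h|^2\big)
+(\eta^{-1}+2K)J_r(\rho_t).
\]
We square this and integrate over $r\le r_0$; the range $r>r_0$ contributes a
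bounded amount to $N_\delta(h)$. Using (\ref{eq:var}), we obtain
\[
\ce_\delta(h)\le C_\eta+C\eta^2K^2\ce_\delta(h),
\]
where $C_\eta<\infty$ does not depend on $\delta$, and $C$ is universal. For
small $\eta$ the last term can be absorbed, and so $\ce(h)<\infty$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{th:main}(iv)]
By (iii), $\ce(h)<\infty$. Fix $[a,b]\subset(0,\infty)$. In
(\ref{eq:uncentred}), $\Lambda A$ has a square-integrable derivative by
hypothesis. Applying (\ref{eq:chain}) with $F=\psi$ gives
\[
d\pi=\frac\pi{1+\pi}\big(dA+\half|h-\hb|^2dt\big)+\pi(h-\hb)^*dY .
\]
Integrate this with respect to $\mu$. Since $\Emu\pi=1$, and
$\Emu(\pi/(1+\pi))$ is continuous and positive, $\Emu A$ also has a
square-integrable derivative. So $\pi$, and hence $\rho$, has square-integrable
drift. The weak form of (\ref{eq:zakai}) and the self-adjointness of $\ca$
identify the drift of $\rho$ as $\ca\rho$. Thus
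$\int_a^b\|\ca\rho_t\|^2dt<\infty$ almost surely.

Let $\ca_\delta=(S_\delta-I)/\delta$, and let $\chi\ge0$ be smooth with compact
support in $(a,b)$. It\^o's rule for $\chi_t\ce_\delta(\rho_t)$ gives
\[
\int\chi\,\ce_\delta(h\rho)\,dt
=\int\big(2\chi\langle\ca_\delta\rho,\ca\rho\rangle-\dot\chi\,\ce_\delta(\rho)\big)dt
+2\int\chi\langle\ca_\delta\rho,\rho h^*\rangle\,dY .
\]
Since $\|\ca_\delta\rho\|\le\|\ca\rho\|$, the right-hand side is bounded in
probability as $\delta\downarrow0$. By monotone convergence, for any
$[a',b']\subset(a,b)$,
\[
V:=\int_{a'}^{b'}\big(\ce(h\rho_t)+\ce(\rho_t)\big)dt<\infty\quad\text{a.s.}
\]
Choose $L$ such that the event $\Omega_0=\{V\le L\}$ has probability at least
$1/2$. The Cauchy--Schwarz inequality gives
$1/2\le|\ind_{\Omega_0}\ell_t^\wedge|_2\,|1/\ell_t^\wedge|_2$. As
$\rho^\wedge\ge p^\wedge\ell^\wedge$, it follows that
$p_t^\wedge\le C|\ind_{\Omega_0}\rho_t^\wedge|_2$. By (\ref{eq:leib}),
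\[
\int_{a'}^{b'}\!\!\int|p_t^\wedge\Delta h|^2\,dm_\delta\,dt
\le C\,\E\ind_{\Omega_0}V\le CL\quad\text{for all }\delta .
\]
A further application of (\ref{eq:leib}) gives
$\int_{a'}^{b'}\ce(hp_t)dt<\infty$.
\end{proof}

\section{Examples} \label{se:examples}

\subsection{Diffusions and Jump Processes}

Let $\bX=\R^m$ and $\mu(dx)=e^{-V}dx$, with $V$ Lipschitz. Let $X$ be the
diffusion with generator $\half e^V\operatorname{div}(e^{-V}a\nabla\,\cdot\,)$,
where the symmetric matrix $a$ is measurable, bounded and uniformly positive
definite. Then $\ce(f)=\half\Emu(\nabla f)^*a\nabla f$. If $P_0\in M$ has a
bounded density, the filter satisfies (\ref{eq:ito}) at positive times exactly
when the bounded function $h$ belongs to $W^{1,2}(\mu)$. If $h$ is bounded and
Lipschitz, then $\ce(hp_t)\le C(\|p_t\|^2+\ce(p_t))$, and (\ref{eq:ito}) holds
at positive times for every $P_0\in M$. On the other hand, if $h$ is
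non-constant and takes finitely many values (a quantised sensor), the filter is
not a semimartingale on any interval, although the information identity holds.

For the symmetric $\alpha$-stable process on the circle, $\ce(f)$ is a multiple
of $\sum|k|^\alpha|\hat f_k|^2$. Let $P_0=\mu$ be uniform, and let $h$ be the
indicator function of a proper arc. Then the filter is a semimartingale in $M$
if and only if $\alpha<1$.

The second condition in (\ref{eq:crit}) does not follow from the first. Let
$\bX=\mathbb N\times\{-1,1\}$, and let the sign of the state $(k,\pm1)$ change
at rate $4^k$. Take $\mu\{(k,\pm1)\}\propto8^{-k}$, $p_0(k,\pm1)\propto2^k$ and
$h(k,\pm1)=\pm1$. Then $P_t=P_0\in M$ and $\ce(h)<\infty$, but
$\ce(hp_t)=\infty$.

\subsection{An Irreversible Signal}

\begin{proposition} \label{pr:rotation}
Let $X_t=X_0+t$ on $\R/\mathbb Z$, let $P_0=\mu$ be uniform, and let
$h(x)=\sum_{j\ge0}2^{-j/4}\cos(2\pi2^jx)$. Then $\Pi$ is continuous in $M$ and
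$I(X;Y_0^2)<\infty$, but $[\Pi]_2=\infty$.
\end{proposition}

\begin{proof}
The mutual information is finite because $h$ is bounded. Under Wiener measure,
\[
\log\pi_t(x)=W_t(x)-\half\int_0^th(x-s)^2ds-\log z_t,
\]
where $W_t(x)=\int_0^th(x-t+s)\,dY_s$. Since $h$ is H\"older continuous, the
Gaussian field $W$ has a jointly continuous version. So $\Pi$ is continuous in
$M$, and $\pi$ has a positive minimum $\underline\pi$ over $t\le3$. For
$r\le1/2$, choose $j$ with $1/4\le2^jr\le1/2$. Parseval's identity shows that,
for $t\ge1$,
\[
\E(W_{t+r}(x)-W_t(x))^2\ge\|h(\cdot-r)-h\|^2\ge2^{-j/2}\ge\sqrt r .
\]
By Lemma \ref{le:classical}(ii), $r^{-1}\int_1^2\|W_{t+r}-W_t\|^2dt\to\infty$ in
probability. The other two terms of $\log\pi$ have finite quadratic variation.
By (\ref{eq:KL}), the integrand in (\ref{eq:qvdef}) is at least
$\underline\pi\,\|\log\pi_{t+r}-\log\pi_t\|^2$, and the result follows.
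\end{proof}

\subsection{Unbounded Observation Functions}

A constant signal satisfies (R1), with $\ce=0$. It shows that no integrability
condition on $h$ that is weaker than boundedness can replace (R2).

\begin{proposition} \label{pr:unbounded}
Let $X_t=X_0$ and $d=1$, and let $h\in L^4(\mu)$ be any function that is not
essentially bounded. There is a $P_0\in M$ for which
$\limsup_{t\downarrow0}\|\pi_t\|=\infty$ almost surely. In particular, $\Pi$ is
not a continuous curve in $M$.
\end{proposition}

\begin{proof}
We may assume that $h$ is unbounded above. For $k\ge2$, choose positive integers
$N_k$ such that $N_{k+1}\ge k^2N_k$ and the sets $A_k=\{N_k\le h<N_k+1\}$ have
positive measure. Let $p_0$ be proportional to
$1+\sum_kk^{-2/3}\mu(A_k)^{-1/2}\ind_{A_k}$. Then $P_0\in M$,
$\Emu p_0h^2<\infty$ and $\rho_t=p_0\exp(hY_t-h^2t/2)$.

Let $t_k=\frac32N_k^{-2}\log k$. Under Wiener measure the events
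$\{Y_{t_k}-Y_{t_{k+1}}\ge N_kt_k\}$ are independent, and have probabilities
$k^{-3/4+o(1)}$. So infinitely many of them occur, almost surely. Also
$\sum N_k^2t_{k+1}<\infty$, and so $N_kY_{t_{k+1}}\to0$. When the $k$-th event
occurs,
\[
hY_{t_k}-\half h^2t_k\ge\tfrac34\log k-o(1)\quad\text{on }A_k,
\]
and so $\|\rho_{t_k}\|\ge ck^{1/12}$ for large $k$. Since $z_t\to1$, the result
follows from (\ref{eq:KL}).
\end{proof}

\section{Concluding Remarks} \label{se:concl}

For reversible signals, the two conclusions of \cite{newt15} have different
ranges of validity. The relation between Fisher quadratic variation and
information holds for every bounded observation function and every prior in $M$.
The It\^o equation requires one derivative of the observation function, in the
sense determined by the signal, and for bounded prior densities it requires
nothing more at positive times. Propositions \ref{pr:rotation} and
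\ref{pr:unbounded} show that the hypotheses on the posterior cannot simply be
deleted for general signals and observation functions, even when the prior is
stationary.

Two questions are not settled here. First, when $p_0$ is unbounded, Theorem
\ref{th:main} characterises semimartingales with square-integrable drift, but
gives only a necessary condition for those whose drift is merely integrable.
Second, the conditional result of \cite{newt15} also covers irreversible
signals, non-invariant reference measures, and unbounded or time-dependent
observation functions, whenever its hypotheses can be checked. Those cases lie
outside Theorem \ref{th:main}. Signals that satisfy a sector condition, which
excludes the rotation of Proposition \ref{pr:rotation}, are natural candidates
for an extension. This would require a non-symmetric version of Proposition
\ref{pr:liyau}.

\end{document}
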